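\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\fvs}{fvs}
\DeclareMathOperator{\fes}{fes}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{konig}{K\"onig's Theorem}
\theoremstyle{definition}
\newtheorem{reductionrule}{Reduction Rule}
\theoremstyle{remark}
\newtheorem{observation}{Observation}

\title{Vertex Cover Kernelization Simplified:\\
A Quadratic Bound in the Feedback Vertex Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansen and Bodlaender proved that an instance $(G,k)$ of \textsc{Vertex Cover}
with a feedback vertex set $X$ can be reduced in polynomial time to an
equivalent instance on $\min(2k,\Oh(|X|^3))$ vertices. We give a short proof of
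this theorem, including its running time. One edge deletion rule, justified by
an alternating path and an exchange, lowers the degree of every feedback vertex
to $\Oh(|X|)$. The textbook treatment of vertices of degree at most two then
finishes the job. The argument also gives a smaller kernel, with at most
$\min(2k,16|X|^2)$ vertices and $24|X|^2$ edges. The exponent in the edge bound
is optimal unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
\end{abstract}

\section{Introduction}

In the \textsc{Vertex Cover} problem we are given a graph $G$ and an integer
$k$, and must decide whether some set of at most $k$ vertices meets all edges.
A \emph{kernel} for the problem is a polynomial-time algorithm that either
decides the input or replaces it by an equivalent instance whose size is
bounded in terms of a chosen parameter. For the parameter $k$, a theorem of
Nemhauser and Trotter yields a kernel with $2k$ vertices~\cite{NT,CKJ}.

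Jansen and Bodlaender~\cite{JB} showed that a polynomial kernel also exists for
a smaller parameter: the size of a \emph{feedback vertex set}, that is, a set
of vertices meeting all cycles. They studied the following problem.
\begin{quote}
\textsc{fvs-Vertex Cover}\\
\textbf{Instance:} A graph $G$, a set $X\subseteq V(G)$ for which $G-X$ is
acyclic, and an integer $k\ge0$.\\
\textbf{Parameter:} $|X|$.\\
\textbf{Question:} Can the edges of $G$ be covered by at most $k$ vertices?
\end{quote}
The problem \textsc{fvs-Independent Set} asks instead for an independent set of
size at least $k$. Their main result \cite[Theorem~2 and Corollary~1]{JB} says
that an instance of either problem, with $n$ vertices and $m$ edges, can be
turned in $\Oh(\sqrt n\,m+n^{5/3})$ time into an equivalent instance
$(G',X',k')$ with
\[
|X'|\le2|X|\qquad\text{and}\qquad|V(G')|\le2|X|+28|X|^2+56|X|^3 .
\]
For \textsc{fvs-Vertex Cover} one also has $|V(G')|\le2k$. The proof uses five
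reduction rules. It measures how much each pair of feedback vertices lowers the
independence number of the forest $G-X$, and relates these quantities to the
size of the forest through a packing theorem for trees, which is proved by an
amortized case analysis.

\textbf{Our Results.}
We reprove this result in full (Corollary~\ref{cor:jb}) with two reduction
rules, one of which is standard. We keep the first step of~\cite{JB}, which
gives the forest a perfect matching. The rest of the proof rests on one fact
(Lemma~\ref{lem:edges}):
\begin{quote}
\emph{Match an independent set $A$ into the rest of the graph, using as few
neighbors of a vertex $x\notin A$ as possible. Then the edges from $x$ to the
neighbors that were used can be deleted without changing the independence
number.}
\end{quote}
When $A$ is a color class of the forest, such a matching leaves only $|X|$
vertices unused. Applying the fact to both color classes therefore leaves $x$
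with at most $2|X|$ neighbors. After this is done for all $x\in X$, the graph
is a forest plus $\Oh(|X|^2)$ edges, and it shrinks to size $\Oh(|X|^2)$ when
the vertices of degree at most two are eliminated. The proof considers no pairs
of feedback vertices and needs no structural analysis of the trees.

We thus obtain a kernel with $16|X|^2$ vertices and $24|X|^2$ edges
(Theorem~\ref{thm:main}). The possibility of a quadratic bound was raised
in~\cite{JB}. To our knowledge, the cubic bound was the best one known.

\textbf{Related Work.}
The theorem of~\cite{JB} has been extended to deletion sets for larger graph
classes; see~\cite{survey} for a survey. These extensions invoke the cubic
kernel as a subroutine~\cite{FS,HK}, generalize its analysis of blocking
sets~\cite{BJS}, or use randomized matroid representations~\cite{KW}. Hols,
Kratsch and Pieterse~\cite{HKP} reduce the number of trees in $G-X$ to
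$\Oh(|X|^2)$, by a rule that does not bound their size.

The closest precursor of our edge deletion rule, and the source of the idea, is
the lemma of Kratsch and Wahlstr\"om~\cite{KW} that quadratically many
representative pairs suffice in the \textsc{Digraph Pair Cut} problem. In their
language, the neighbors of $x$ that we keep outside $A$ form a basis of a
gammoid. Since we treat one vertex at a time, a matching computation replaces
the linear algebra. The rule can also be read as an algorithmic counterpart of
Hajnal's bound $n-2\alpha+1$ on the degrees in an $\alpha$-critical graph
without isolated vertices~\cite{Hajnal}. The exchange in its proof is the one
behind crown reductions~\cite{CFJ}. The plan of first lowering degrees by a
matching argument and then counting appears in Thomass\'e's kernel for
\textsc{Feedback Vertex Set}~\cite{Thomasse}. Our proofs do not depend on any
of these results.

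\textbf{Organization.}
Section~\ref{sec:prelim} collects notation and textbook facts. In
Section~\ref{sec:kernel} we prove that the kernel is correct and bound its
size; the last subsection treats the running time and states the final results.
The lower bound of~\cite{JB} for weighted graphs is a separate result, which we
do not revisit.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite, simple and undirected. We write $N_G(v)$ for the set of
neighbors of $v$, and $N_G[v]:=N_G(v)\cup\{v\}$. The sizes of a maximum
independent set, a maximum matching, a minimum vertex cover and a minimum
feedback vertex set are $\alpha(G)$, $\nu(G)$, $\vc(G)=|V(G)|-\alpha(G)$ and
$\fvs(G)$. A \emph{matching of} an independent set $A$ is an injection
$\mu\colon A\to V(G)$ with $\mu(a)\in N_G(a)$ for all $a\in A$. Note that
$\mu(A)$ is disjoint from $A$.

\begin{konig}[{\cite[Theorem 16.2]{Schrijver}}]
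If $H$ is bipartite, then $\alpha(H)=|V(H)|-\nu(H)$.
\end{konig}

We use two standard linear-time routines. Dynamic programming finds a
maximum-weight matching in a forest. A search for an augmenting path in a
bipartite graph either shows that a given matching is maximum, or enlarges it
by one edge while keeping all covered vertices covered.

Let $\fes(G)$ be the least number of edges whose deletion makes $G$ a forest.
It equals $|E(G)|-|V(G)|$ plus the number of components of $G$.

\begin{observation}\label{obs:fes}
Deleting vertices or edges does not increase $\fes$. Neither does contracting
an edge, which removes one vertex and at least one edge and preserves the
number of components. Moreover,
\[
\sum_{v\in V(G)}(\deg_G(v)-2)=2\bigl(|E(G)|-|V(G)|\bigr)\le2\fes(G).
\]
\end{observation}

\section{Quadratic Kernel for FVS-Vertex Cover}\label{sec:kernel}

Each step of the kernelization lowers $\alpha$ by a known amount, so we can
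ignore the target $k$ until the end. Following~\cite{JB}, call a pair $(G,X)$
\emph{clean} if $G-X$ is a forest with a perfect matching. We first reduce to
clean pairs by means of the Nemhauser--Trotter theorem.

\begin{proposition}[{\cite{NT}; \cite[Proposition 2.1]{CKJ}}]\label{prop:nt}
Given a graph $G$ with $n$ vertices and $m$ edges, one can compute in
$\Oh(n+\sqrt n\,m)$ time an induced subgraph $G_1$ with
$\alpha(G_1)\le|V(G_1)|/2$, together with the number $\alpha(G)-\alpha(G_1)$.
\end{proposition}

The next lemma and its argument are due to Jansen and Bodlaender
\cite[Lemma~1]{JB}. We include the proof.

\begin{lemma}\label{lem:clean}
Let $X$ be a feedback vertex set of $G$, and let $G_1$ be as in
Proposition~\ref{prop:nt}. Then $|V(G_1)|\le2\vc(G)$, and in linear time one
can find a set $X_1$ with $|X_1|\le2|X|$ such that $(G_1,X_1)$ is clean.
\end{lemma}

\begin{proof}
From $\alpha(G_1)\le|V(G_1)|/2$ we get $|V(G_1)|\le2\vc(G_1)\le2\vc(G)$. Put
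$X_0:=X\cap V(G_1)$. Let $P$ be a maximum matching of the forest $G_1-X_0$, and
let $U$ be the set of vertices of this forest that $P$ misses. By K\"onig's
Theorem,
\[
|P|+|U|=\alpha(G_1-X_0)\le\alpha(G_1)\le\tfrac12\bigl(|X_0|+2|P|+|U|\bigr).
\]
Hence $|U|\le|X_0|$, and we can take $X_1:=X_0\cup U$.
\end{proof}

\subsection{Reduction rules}

Both rules are valid in arbitrary graphs. The first one deletes edges at a
single vertex.

\begin{reductionrule}\label{rule:edges}
Let $A$ be an independent set that has a matching, and let $x\notin A$. Choose
a matching $\mu$ of $A$ that minimizes $|\mu(A)\cap N_G(x)|$. Delete all edges
between $x$ and $\mu(A)$.
\end{reductionrule}

\begin{lemma}\label{lem:edges}
If Rule~\ref{rule:edges} turns $G$ into $G'$, then $\alpha(G')=\alpha(G)$.
\end{lemma}

\begin{proof}
Define a digraph on $A$ with an arc $a\to a'$ whenever $\mu(a')\in N_G(a)$. Let
$C\subseteq A$ be the set of vertices reachable from
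$\{a\in A\mid\mu(a)\in N_G(x)\}$, by a path of length zero or more. We claim
that
\begin{equation}\label{eq:crown}
N_G(a)\subseteq\mu(C)\cup N_{G'}(x)\qquad\text{for all }a\in C.
\end{equation}
Let $v\in N_G(a)$. If $v=\mu(a')$ for some $a'\in A$, then $a\to a'$, and so
$v\in\mu(C)$. Suppose that $v\notin\mu(A)$. Take a path
$a_0\to\dots\to a_r=a$ with $\mu(a_0)\in N_G(x)$. Rematch $a_i$ to
$\mu(a_{i+1})$ for each $i<r$, and rematch $a_r$ to $v$. This gives a matching
of $A$ whose image is $\mu(A)$ with $\mu(a_0)$ replaced by $v$. The choice of
$\mu$ therefore forces $v\in N_G(x)$. As $v\notin\mu(A)$, the edge $\{x,v\}$ is
not deleted. This proves~\eqref{eq:crown}.

Clearly $\alpha(G')\ge\alpha(G)$. For the converse, let $I$ be independent in
$G'$. If $x\notin I$, then $I$ is independent in $G$. If $x\in I$, consider
\[
J:=(I\setminus\mu(C))\cup C.
\]
Every deleted edge has an endpoint in $\mu(C)$, so $I\setminus\mu(C)$ is
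independent in $G$. So is $C\subseteq A$. Since $I$ avoids $N_{G'}(x)$,
\eqref{eq:crown} shows that $G$ has no edge between these two sets. Thus $J$ is
independent in $G$. Finally, the edges $\{a,\mu(a)\}$ with $a\in C$ are present
in $G'$, because no deleted edge has an endpoint in $A$. Hence $I$ has at most
$|C|$ vertices in $C\cup\mu(C)$, and $|J|\ge|I|$.
\end{proof}

The second rule is the usual elimination of vertices of low degree. Its last
case is known as folding~\cite{CKJ}.

\begin{reductionrule}\label{rule:low}
Let $v$ be a vertex of degree at most two. If $N_G[v]$ is a clique, delete
$N_G[v]$. Otherwise $v$ has two non-adjacent neighbors $u$ and $w$; contract
the path $(u,v,w)$ to a single vertex $z$.
\end{reductionrule}

A feedback vertex set $X$ is carried along as follows: deleted vertices leave
$X$, and $z$ belongs to $X$ exactly when one of $u,v,w$ did. The set $X$ does
not grow. It remains a feedback vertex set, since the new graph $G-X$ arises
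from the old one by deletions or contractions.

\begin{lemma}\label{lem:low}
If Rule~\ref{rule:low} turns $G$ into $G'$, then $\alpha(G')=\alpha(G)-1$.
\end{lemma}

\begin{proof}
If $N_G[v]$ is a clique, then an independent set of $G$ has at most one vertex
in it, and every independent set of $G'$ can be extended by $v$.

In the other case, an independent set of $G'$ gains a vertex if we replace $z$
by $u$ and $w$, or add $v$ when $z$ is absent. Conversely, an independent set
of $G$ either contains both $u$ and $w$, which we replace by $z$, or contains
at most one of $u,v,w$, which we drop.
\end{proof}

\subsection{Size of reduced instances}

Let $(G,X)$ be clean and put $s:=|X|$. Fix a perfect matching $P$ of the forest
$F:=G-X$ and a partition of $V(F)$ into independent sets $A$ and $B$. To
\emph{reduce} $(G,X)$ means to carry out two phases.
\begin{enumerate}
\item For each $x\in X$ in turn, apply Rule~\ref{rule:edges} once to $(A,x)$
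and once to $(B,x)$.
\item Apply Rule~\ref{rule:low} as long as possible.
\end{enumerate}
The first phase deletes only edges incident on $X$. Throughout that phase, $P$
therefore provides a matching of $A$ and a matching of $B$, as
Rule~\ref{rule:edges} requires.

\begin{lemma}\label{lem:size}
After the first phase, $\fes(G)\le2s^2$. The graph $G'$ left by the second
phase has at most $4s^2$ vertices and $6s^2$ edges.
\end{lemma}

\begin{proof}
Since $P$ is perfect, $|A|=|B|$ and $|V(G)|=2|A|+s$. For every matching $\mu$
of $A$, exactly $s$ vertices thus lie outside $A\cup\mu(A)$. So once the rule
has been applied to $(A,x)$, the vertex $x$ has at most $s$ neighbors outside
$A$. Likewise it ends up with at most $s$ neighbors outside $B$. As $A$ and $B$
are disjoint, its degree is then at most $2s$. Hence at most $2s^2$ edges are
incident on $X$, and deleting them leaves a forest.

By Observation~\ref{obs:fes} we also have $\fes(G')\le2s^2$. Every vertex of
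$G'$ has degree at least three, so the same observation gives
$|V(G')|\le2\fes(G')\le4s^2$ and $|E(G')|\le|V(G')|+\fes(G')\le6s^2$.
\end{proof}

\subsection{The kernelization algorithm}

Rule~\ref{rule:edges} asks for a bipartite matching of minimum cost, which can
be found in polynomial time. The lemmas above therefore already give a
quadratic kernel. The next lemma is needed only to match the running time
of~\cite{JB}.

\begin{lemma}\label{lem:time}
A clean pair $(G,X)$ with $n$ vertices and $|X|=s$ can be reduced in
$\Oh(n+s^2n+s^4)$ time.
\end{lemma}

\begin{proof}
For the first phase it suffices, by symmetry, to apply Rule~\ref{rule:edges} to
$(A,x)$ in $\Oh(sn+s^3)$ time.

\textbf{Finding the matching.}
Put $W:=N_G(x)$ and $B_0:=B\setminus W$. In $\Oh(sn)$ time, build the auxiliary
bipartite graph $H$ with sides $A$ and $B_0\cup(X\setminus W)$ that has all
edges of $G$ between these sides. A matching of $A$ uses at most $\nu(H)$
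partners outside $W$, and this bound is attained as follows. The edges of $P$
in $H$ cover $B_0$, so at most $s$ augmentations turn them into a maximum
matching of $H$. A vertex of $A$ that is still uncovered was uncovered at the
start. Its partner in $P$ thus lies in $W$, and we match it to that partner.

\textbf{Thinning the auxiliary graph.}
To make the augmentations cheap, we first delete edges from $H$. For each
$y\in X\setminus W$ in turn, apply Rule~\ref{rule:edges} in $H$ to $(B_0,y)$.
All edges of $H$ at $B_0$ lie in the forest $F[A\cup B_0]$. Give such an edge
weight $n$ if its endpoint in $A$ is adjacent to $y$, and weight $n+1$
otherwise. A maximum-weight matching of this forest has maximum cardinality, so
it covers $B_0$, and subject to that it covers the fewest neighbors of $y$. We
thus find the required matching $\lambda$ of $B_0$ in $\Oh(n)$ time.

Now $y$ has no neighbor in $\lambda(B_0)$. If it has more than $s$ edges left,
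keep only $s$ of them. This also preserves $\alpha(H)$. Indeed, an independent
set containing $y$ then has at most $s$ vertices in $X$, at most $|B_0|$ in
$B_0\cup\lambda(B_0)$, and at most $|A|-|B_0|-s$ in $A\setminus\lambda(B_0)$.
So it is no larger than the independent set $A$.

After $\Oh(sn)$ time, $H$ has at most $n+s^2$ edges and has lost no edge of
$P$. Since $\alpha(H)$ is unchanged, so is $\nu(H)$, by K\"onig's Theorem. We
may therefore perform the augmentations in the thinned graph, in
$\Oh(s(n+s^2))$ time.

\textbf{The second phase.}
We keep doubly linked adjacency lists with cross pointers, together with lists
of the vertices of degree zero, one and two, and always treat a vertex of
minimum degree. By Lemma~\ref{lem:size} the phase starts with at most $n+2s^2$
edges, and this number never grows. A step at a vertex of degree at most one
takes time proportional to the number of vertices and edges it deletes, which
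is $\Oh(n+s^2)$ in total. When the minimum degree is two, all terms of the sum
in Observation~\ref{obs:fes} are non-negative, so all degrees are at most
$4s^2+2$. A step then handles the edges at three vertices, in $\Oh(s^2+1)$
time. There are at most $n$ steps.
\end{proof}

\begin{theorem}\label{thm:main}
Given a graph $G$ with $n$ vertices and $m$ edges and a feedback vertex set
$X$, one can compute in $\Oh(n+\sqrt n\,m+|X|^2n+|X|^4)$ time a graph $G'$, a
feedback vertex set $X'$ of $G'$, and the number $c=\alpha(G)-\alpha(G')$, such
that
\[
|X'|\le2|X|,\qquad|V(G')|\le\min\bigl(2\vc(G),16|X|^2\bigr),\qquad
|E(G')|\le24|X|^2 .
\]
\end{theorem}

\begin{proof}
Compute the clean pair $(G_1,X_1)$ of Lemma~\ref{lem:clean} and reduce it. By
Lemmas~\ref{lem:edges} and~\ref{lem:low}, the number $c$ is
$\alpha(G)-\alpha(G_1)$ plus the number of applications of
Rule~\ref{rule:low}. Neither rule enlarges the graph or the feedback vertex
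set. The bounds now follow from Lemmas~\ref{lem:clean}, \ref{lem:size}
and~\ref{lem:time} with $s\le2|X|$.
\end{proof}

The theorem of Jansen and Bodlaender follows. As in~\cite{JB}, we save time by
stopping early on inputs that are already small.

\begin{corollary}\label{cor:jb}
\textsc{fvs-Independent Set} and \textsc{fvs-Vertex Cover} have kernels that
run in $\Oh(\sqrt n\,m+n^{5/3})$ time and whose output $(G',X',k')$ satisfies
$|X'|\le2|X|$ and
\[
|V(G')|\le\max\bigl(16|X|^2,|X|^3\bigr)\le2|X|+28|X|^2+56|X|^3 .
\]
For \textsc{fvs-Vertex Cover} the output also satisfies $|V(G')|\le2k$.
\end{corollary}

\begin{proof}
If $n\le|X|^3$, let $(G',X')$ be the pair given by Lemma~\ref{lem:clean}.
Otherwise $|X|^2n+|X|^4\le2n^{5/3}$, and we take the pair given by
Theorem~\ref{thm:main}. In both cases the bounds on the time, on $|X'|$ and on
$|V(G')|$ in terms of $|X|$ hold. We also know $c=\alpha(G)-\alpha(G')$, and
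$|V(G')|\le2\vc(G)$.

For \textsc{fvs-Independent Set}, put $k':=\max(0,k-c)$. For
\textsc{fvs-Vertex Cover}, note that $\vc(G)-\vc(G')=n-|V(G')|-c$, and subtract
this number from $k$ to get $k'$. If $k'<0$ or $|V(G')|>2k$, then $\vc(G)>k$
and we answer \textsc{no}.
\end{proof}

Using Theorem~\ref{thm:main} on all inputs, with the same choice of $k'$, gives
the kernel for \textsc{fvs-Vertex Cover} with $\min(2k,16|X|^2)$ vertices and
$24|X|^2$ edges. To have the size bounds in terms of the output parameter
$|X'|$ as well, add arbitrary vertices to $X'$ until $|X'|\ge|X|$ or
$X'=V(G')$.

\section{Conclusion}

A single edge deletion rule, placed between the Nemhauser--Trotter reduction
and the rules for vertices of low degree, gives a quadratic kernel for
\textsc{fvs-Vertex Cover}. Since the target can be capped at $|V(G')|$, the
output fits in $\Oh(|X|^2\log|X|)$ bits. Dell and van Melkebeek~\cite{DvM}
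proved that $n$-vertex instances of \textsc{Vertex Cover} cannot be compressed
in polynomial time to $\Oh(n^{2-\varepsilon})$ bits, for any $\varepsilon>0$,
unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. Taking $X=V(G)$ shows that the
exponent of our bit size is optimal under the same condition. We do not know
whether a linear number of vertices can be achieved. If no feedback vertex set
is supplied, a $2$-approximation~\cite{BBF} leads to a kernel with at most
$64\fvs(G)^2$ vertices.

\textbf{Other parameterizations.}
Apart from the running time, Lemma~\ref{lem:clean} and the degree bound of the
first phase use only that $G-X$ is bipartite. An instance with an odd cycle
transversal $X$ can thus be turned, in deterministic polynomial time, into one
with a transversal of at most $2|X|$ vertices, each of degree at most $4|X|$.
It would be interesting to know whether the bipartite remainder can be shrunk
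by equally elementary means.

\end{document}
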